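\documentclass[10pt]{amsart}
\usepackage[mathscr]{euscript}
\usepackage{fullpage,amsmath,amsthm,tikz,float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\numberwithin{figure}{section}

\title{A Short Proof for the Unavoidable Induced Subgraphs of Large 2-Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramsey's Theorem implies that a large connected graph has a large complete graph, star, or path as an induced subgraph.
Allred, Ding, and Oporowski found the corresponding list for 2-connected graphs: complete graphs, subdivisions of $K_{2,r}$ with or without an edge joining the two branch vertices, and clean ladders.
In this paper, we derive their theorem from two short minimality arguments, one for large degree and one for large diameter.
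The proof shows that $2^{r^3}$ vertices suffice.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple, and our basic terminology is that of Diestel~\cite{diestel}.
The path on $r$ vertices is denoted by~$P_r$.
Borrowing a word from Allred, Ding, and Oporowski~\cite{ado}, we say that $G$ \emph{conduces} $H$ when some induced subgraph of $G$ is isomorphic to~$H$.

Our starting point is the theorem of Ramsey~\cite{ramsey}, with the bound of Erd\H{o}s and Szekeres~\cite{es}.

\begin{theorem}[Ramsey's Theorem]\label{thm:ramsey}
If $r$ is a positive integer, then a graph with at least $4^r$ vertices conduces $K_r$ or~$\overline{K_r}$.
\end{theorem}

Connectivity enters through a familiar count.
If all degrees in a graph are less than $d$, then increasing the radius of a ball by one multiplies its order by at most~$d$.
This gives the following.

\begin{remark}\label{rem:count}
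A connected graph with diameter $k$ and all degrees less than $d$ has at most $d^k$ vertices.
\end{remark}

These two facts yield the textbook theorem on connected graphs.
We recall its proof in order to record a bound.

\begin{theorem}[see Proposition 9.4.1 of \cite{diestel}]\label{thm:conn}
Let $r\ge3$ be an integer, and put $f_{\ref{thm:conn}}(r)=4^{r^2}$.
A connected graph with at least $f_{\ref{thm:conn}}(r)$ vertices conduces $K_r$, $K_{1,r}$, or~$P_r$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:count}, there is a vertex of degree at least $4^r$, or there are two vertices at distance at least~$r$.
In the first case, apply Theorem~\ref{thm:ramsey} to the neighbors of that vertex.
In the second, take a shortest path between the two vertices.
\end{proof}

For 2-connected graphs, the unavoidable topological minors appear in~\cite{oot}, and the unavoidable induced subgraphs were determined in~\cite{ado}.
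The latter result has since been extended to infinite graphs~\cite{adoinf}, to 2-edge-connected graphs~\cite{ae}, and to regular matroids~\cite{ge}.
Our aim is to give it a short proof.

The statement requires some definitions from~\cite{ado}.
For $r\ge 3$, the family $\mathscr{K}_{2,r}$ consists of $K_{2,r}$ and its subdivisions.
Thus each member is a union of $r$ internally disjoint paths of length at least two between two vertices $u$ and~$v$.
Adding the edge $uv$ to these graphs gives the family~$\mathscr{K}_{2,r}^+$.

A graph is a \emph{messy ladder} if its vertices are partitioned into two induced paths $X=x_1\dots x_m$ and $Y=y_1\dots y_n$, its \emph{rails}, such that $m+n\ge3$ and both $x_1y_1$ and $x_my_n$ are edges.
In particular, one rail may be a single vertex.
A \emph{cross} is a pair of edges $x_iy_\ell$ and $x_jy_k$ with $i<j$ and $k<\ell$, and it is \emph{degenerate} if $j=i+1$ and $\ell=k+1$.
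When every cross is degenerate, the graph is a \emph{clean ladder}.

We prove the main theorem of~\cite{ado} in the following explicit form.

\begin{theorem}\label{thm:main}
Let $r\ge3$ be an integer, and put $f_{\ref{thm:main}}(r)=2^{r^3}$.
If $G$ is $2$-connected and has at least $f_{\ref{thm:main}}(r)$ vertices, then $G$ conduces $K_r$, a clean ladder of order at least $r$, or a member of $\mathscr{K}_{2,r}\cup\mathscr{K}_{2,r}^+$.
\end{theorem}

We know of two earlier proofs that such a function exists.
The one in~\cite{ado} uses normal spanning trees when $G$ has no long path.
Otherwise, it finds a long induced path by a theorem of Galvin, Rival, and Sands, builds a messy ladder from a chain of bridges, and shows through a series of estimates that many vertices survive when the crosses are resolved.
The one in~\cite{adoinf} first classifies the unavoidable induced subgraphs of infinite 2-connected graphs, and then deduces the finite theorem.
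We need none of these steps.
Apart from Ramsey's Theorem, the only result we quote without proof is a standard consequence of Menger's Theorem: every two edges of a 2-connected graph lie on a common cycle (Theorem~4.2.4 of~\cite{west}).

Both of our lemmas rest on earlier ideas.
Lemma~\ref{lem:cycle} is essentially an observation of Allred and Ellingham~\cite[Section~2.2]{ae}, who state it for two vertices in place of two edges.
A version for two elements of a regular matroid is in Ge~\cite[Section~3]{ge}, and the rerouting in its proof is the operation of resolving a cross from~\cite{ado}.
In Lemma~\ref{lem:degree}, we connect the neighbors of a vertex $v$ within $G-v$, as is done in~\cite{adoinf} for a vertex of infinite degree.
The device we use there is to prune a connected graph until all vertices outside a given set are cut-vertices, and then to extend an induced subgraph through those cut-vertices.
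It appears in Choi, Furuya, Kim, and Park~\cite[Section~2]{cfkp} and in Davies~\cite[Theorem~3.3]{davies}.

What we add is the observation that these two arguments suffice for the whole theorem.
A ladder through two distant vertices is automatically large, so nothing has to be counted while it is cleaned.
Likewise, a long induced path in $G-v$ forms a large clean ladder with $v$ as soon as its two ends are adjacent to~$v$.
So we can do without a classification, such as that in~\cite[Section~5]{aachs}, of the ways to connect many neighbors of~$v$.

As in Theorem~\ref{thm:conn}, the two cases are large degree and large diameter.
Section~\ref{sec:degree} settles the first.
Section~\ref{sec:cycle} supplies the clean ladder for the second, and Section~\ref{sec:main} puts the two together.

\section{Graphs With a Vertex of Large Degree}\label{sec:degree}

Here we show that a single vertex of large degree forces one of the graphs of Theorem~\ref{thm:main}.

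\begin{lemma}\label{lem:degree}
Let $r\ge 3$ be an integer.
If a $2$-connected graph $G$ has a vertex $v$ of degree at least $f_{\ref{thm:conn}}(r)$, then $G$ conduces $K_r$, a clean ladder of order at least $r$, or a member of $\mathscr{K}_{2,r}\cup\mathscr{K}_{2,r}^+$.
\end{lemma}

\begin{proof}
Let $N$ be the set of neighbors of~$v$.
Since $G-v$ is connected, it has a smallest connected induced subgraph $H$ that contains~$N$.
By Theorem~\ref{thm:conn}, either $H$ conduces $K_r$, and we are done, or $H$ has an induced tree $T$ isomorphic to $P_r$ or~$K_{1,r}$.

We grow $T$ inside $H$ until all of its leaves are in~$N$.
Suppose that a leaf $x$ of $T$ is not in~$N$.
Then $H-x$ is disconnected, by the choice of~$H$.
Since $T-x$ is connected, some component of $H-x$ is disjoint from it, and since $H$ is connected, this component contains a neighbor $y$ of~$x$.
The only neighbor of $y$ in $T$ is~$x$.
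So adding $y$ to $T$ gives a larger induced tree, in which $y$ replaces $x$ as a leaf.
As $H$ is finite, repeating this step ends with an induced tree $T'$ whose leaves are all in~$N$.
Let $L$ be the subgraph of $G$ induced by $V(T')\cup\{v\}$.

If we started with $P_r$, then $T'$ is a path of order at least $r$ with both ends adjacent to~$v$.
Hence $L$ is a messy ladder with rails $T'$ and~$v$.
It is clean, because a cross needs two vertices on each rail.

If we started with $K_{1,r}$, with center $u$, then $T'$ is a subdivision of~$K_{1,r}$.
Its vertices of degree two are those at which the tree was extended, so none of them is in~$N$.
Thus the neighbors of $v$ in $T'$ are the $r$ leaves and possibly~$u$.
Hence $L$ belongs to $\mathscr{K}_{2,r}^+$ if $uv$ is an edge, and to $\mathscr{K}_{2,r}$ if it is not.
\end{proof}

\section{From a Shortest Cycle to a Clean Ladder}\label{sec:cycle}

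A shortest path between two vertices is an induced path.
This section gives the counterpart of that fact for a cycle through two edges.

\begin{lemma}[compare \cite{ae,ge}]\label{lem:cycle}
Let $\sigma$ and $\tau$ be distinct edges of a graph $G$, and let $C$ be shortest among the cycles of $G$ that contain both.
Then $V(C)$ induces a clean ladder.
\end{lemma}

\begin{proof}
Deleting the edges $\sigma$ and $\tau$ from $C$ leaves two disjoint paths $X=x_1\dots x_m$ and $Y=y_1\dots y_n$, where $\sigma=x_1y_1$, $\tau=x_my_n$, and $m+n\ge3$.
A chord of $X$ or of $Y$ would give a shorter cycle through $\sigma$ and~$\tau$.
So both paths are induced, and $V(C)$ induces a messy ladder with rails $X$ and~$Y$.

Suppose that $x_iy_\ell$ and $x_jy_k$ form a cross, with $i<j$ and $k<\ell$.
Then
\[
x_1\dots x_i\;\,y_\ell\dots y_n\;\,x_m\dots x_j\;\,y_k\dots y_1\;\,x_1
\]
is a cycle through $\sigma$ and $\tau$; see Figure~\ref{fig:cross}.
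It has $(j-i-1)+(\ell-k-1)$ fewer vertices than~$C$.
By the choice of $C$, we have $j=i+1$ and $\ell=k+1$, so the cross is degenerate.
\end{proof}

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=.8]
\draw[dashed] (3,1.5)--(6,1.5) (3,0)--(6,0);
\draw[line width=.8mm] (0,1.5)--(3,1.5) (6,1.5)--(9,1.5) (0,0)--(3,0) (6,0)--(9,0);
\draw (0,0)--node[left]{$\sigma$}(0,1.5);
\draw (9,0)--node[right]{$\tau$}(9,1.5);
\draw (3,1.5)--(6,0) (3,0)--(6,1.5);
\foreach \p/\s in {0/1,3/i,6/j,9/m} {\fill (\p,1.5) circle (3pt) node[above=2pt]{$x_{\s}$};}
\foreach \p/\s in {0/1,3/k,6/\ell,9/n} {\fill (\p,0) circle (3pt) node[below=2pt]{$y_{\s}$};}
\end{tikzpicture}
\caption{A cross gives a cycle through $\sigma$ and $\tau$ that bypasses the dashed paths}
\label{fig:cross}
\end{figure}

\section{Proving Theorem~\ref{thm:main}}\label{sec:main}

In a 2-connected graph that conduces none of the listed graphs, Lemma~\ref{lem:degree} bounds the degrees and Lemma~\ref{lem:cycle} bounds the diameter.
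We restate the theorem and give the details.

\begin{mainagain}
Let $r\ge3$ be an integer, and put $f_{\ref{thm:main}}(r)=2^{r^3}$.
If $G$ is $2$-connected and has at least $f_{\ref{thm:main}}(r)$ vertices, then $G$ conduces $K_r$, a clean ladder of order at least $r$, or a member of $\mathscr{K}_{2,r}\cup\mathscr{K}_{2,r}^+$.
\end{mainagain}

\begin{proof}
Suppose that $G$ conduces none of these graphs.
By Lemma~\ref{lem:degree}, all degrees in $G$ are less than~$4^{r^2}$.

Let $u$ and $w$ be any two vertices of~$G$.
Since $G$ is 2-connected, we may choose an edge $\sigma$ at $u$ and a different edge $\tau$ at $w$, and these edges lie on a common cycle.
By Lemma~\ref{lem:cycle}, the vertices of a shortest such cycle induce a clean ladder, so there are fewer than $r$ of them.
Hence the distance between $u$ and $w$ is less than~$r/2$.

By Remark~\ref{rem:count}, the order of $G$ is less than $\bigl(4^{r^2}\bigr)^{r/2}=2^{r^3}$, a contradiction.
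\end{proof}

\end{document}
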